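\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\bY{\mathbf{Y}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\beps{\boldsymbol{\varepsilon}}

\DeclareMathOperator*{\argmin}{argmin}

\title[Minimum risk fitting of dynamical models]{A direct proof of convergence for minimum risk fitting of dynamical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
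A dynamical model produces a real sequence by evaluating a continuous function along an orbit of a continuous map of a compact space. McGoff and Nobel identified the limit set of the parameter estimates obtained when a compact family of such models is fitted to an ergodic process, and they showed that independent additive noise averages out if the family has zero entropy. We prove both theorems by one short argument, based on Birkhoff's theorem, weak compactness, and Hoeffding's inequality. The argument uses no measure-theoretic entropy, disjointness theory, or subadditive ergodic theorem, and it does not need the integrability hypotheses of either theorem.
\end{abstract}

\maketitle

\section{Introduction}

One way to look for deterministic structure in a time series is to search a family of dynamical systems for the orbit that follows the data most closely. This paper concerns the large sample behavior of that procedure. Fix a non-empty compact metric space $\cX$. A family of dynamical models is a collection $\cD=\{(T_\theta,f_\theta):\theta\in\Theta\}$ of maps $T_\theta:\cX\to\cX$ and $f_\theta:\cX\to\R$. As in McGoff and Nobel \cite{MN}, we assume throughout that
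\begin{enumerate}
\item[(D1)] $\Theta$ is a non-empty compact metric space;
\item[(D2)] $T_\theta(x)$ is jointly continuous in $(\theta,x)$;
\item[(D3)] $f_\theta(x)$ is jointly continuous in $(\theta,x)$.
\end{enumerate}
Started at $x$, the model with parameter $\theta$ produces the sequence $\bu(\theta,x)\in\R^\N$ with entries
\[
u_k(\theta,x)=f_\theta(T_\theta^k x),\qquad k\ge0 .
\]
This sequence depends continuously on $(\theta,x)$ in the product topology.

\subsection{Fitting by minimum risk}

Let $\ell:\R^2\to[0,\infty)$ be a lower semicontinuous loss, and let $\bY=(Y_k)_{k\ge0}$ be a real-valued process. The risk of $\theta$ on the first $n$ observations is
\[
r_n(\theta)=\min_{x\in\cX}\ \frac1n\sum_{k=0}^{n-1}\ell\bigl(u_k(\theta,x),Y_k\bigr).
\]
Because $\cX$ is compact, the minimum exists and is a lower semicontinuous, hence Borel, function of $(\theta,Y_0,\dots,Y_{n-1})$.

\begin{defn}
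Estimates $\hat\theta_n=\theta_n(Y_0,\dots,Y_{n-1})$, where each $\theta_n:\R^n\to\Theta$ is measurable, are \emph{minimum risk estimates} if almost surely
\begin{equation}\label{Eqn:MinRisk}
\lim_n r_n(\hat\theta_n)=\lim_n\,\min_{\theta\in\Theta} r_n(\theta).
\end{equation}
\end{defn}

Limits are taken in $[0,\infty]$. We will prove that the one on the right exists in the settings considered below.

The paper \cite{MN} has three main results about these estimates. The first identifies their limit set for arbitrary ergodic observations (Theorem \ref{Thm:General} below). The second describes the limit set in terms of the signal when the observations are signal plus noise and $\cD$ has zero entropy (Theorem \ref{Thm:Noise}). The third specializes the second to obtain consistency (Corollary \ref{Cor:Consistency}). We give self-contained proofs of all three.

The two theorems are proved together. Zero entropy means that the model sequences of length $n$ can be approximated by $e^{o(n)}$ sequences, so a union bound averages out the noise along all of them at once. After this step, the empirical measures of best fitting orbits accumulate at stationary couplings of model and signal, which bounds the limiting risk from below almost surely. Birkhoff's theorem bounds it from above, in expectation, by the same constant, and the two bounds force convergence.

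Sections \ref{Sect:Defs} and \ref{Sect:Noise} contain the statements, Section \ref{Sect:Related} discusses earlier work, and Sections \ref{Sect:Proofs} and \ref{Sect:CorProof} contain the proofs.

\section{Definitions and the convergence theorem}\label{Sect:Defs}

\subsection{Processes, joinings, and distortion}

Processes are identified with their laws. We write $\cQ_\theta$ for the set of stationary processes $\bU=\bu(\theta,X)$, where the law of $X$ is a $T_\theta$-invariant Borel probability measure on $\cX$.

\begin{defn}
A \emph{joining} $[\bU,\bV]$ of stationary processes $\bU$ and $\bV$ is a coupling under which the sequence of pairs $(U_k,V_k)_{k\ge0}$ is stationary. Given a Borel function $L:\R^2\to[0,\infty]$, the \emph{cost} of the joining is $\E L(U_0,V_0)$. The \emph{distortion} $\gamma_L(\bU,\bV)$ is the infimum of the cost over all joinings of $\bU$ and $\bV$.
\end{defn}

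\begin{defn}
Let $\cJ_\theta(\bV)$ be the set of joinings $[\bU,\bV]$ with $\bU\in\cQ_\theta$. Put
\begin{equation}\label{Eqn:Gamma}
\Gamma_{L,\bV}(\theta)=\inf_{\bU\in\cQ_\theta}\gamma_L(\bU,\bV)=\inf_{\cJ_\theta(\bV)}\E L(U_0,V_0),
\end{equation}
and define the set of optimal parameters by
\[
\Theta_L(\bV)=\argmin_{\theta\in\Theta}\Gamma_{L,\bV}(\theta).
\]
\end{defn}

In the theorems below, the infima in \eqref{Eqn:Gamma} turn out to be attained.

\subsection{Ergodic observations}

We say that a sequence converges to a set if its distance from the set tends to zero.

\begin{thm}[cf.\ {\cite[Theorem 2.7]{MN}}]\label{Thm:General}
If $\bY$ is stationary and ergodic, then $\Theta_\ell(\bY)$ is non-empty and compact. Moreover,
\begin{enumerate}
\item every sequence of minimum risk estimates converges to $\Theta_\ell(\bY)$ almost surely;
\item every point of $\Theta_\ell(\bY)$ is the almost sure limit of some sequence of minimum risk estimates.
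\end{enumerate}
\end{thm}

\section{Zero entropy and signal plus noise}\label{Sect:Noise}

Let $\cU=\{\bu(\theta,x):\theta\in\Theta,\ x\in\cX\}$, and let $N_n(\eta)$ be the least number of balls of radius $\eta$ needed to cover $\cU$ in the pseudo-metric
\[
d_n(\bu,\bu')=\frac1n\sum_{k=0}^{n-1}|u_k-u_k'| .
\]

\begin{defn}
The \emph{entropy} of $\cD$ is
\[
h(\cD)=\sup_{\eta>0}\ \limsup_n\frac1n\log N_n(\eta).
\]
\end{defn}

\begin{rmk}
In \cite{MN} the entropy may be computed from the normalized $p$-norm for any $1\le p\le\infty$, and the value is shown not to depend on $p$. We do not need that fact. Since $d_n$ is the smallest of these pseudo-metrics, zero entropy for any $p$ implies $h(\cD)=0$ as defined here.
\end{rmk}

Suppose now that $\bY=\bV+\beps$, where the signal $\bV$ is stationary and ergodic, and the noise $\beps=(\varepsilon_k)_{k\ge0}$ is i.i.d.\ and independent of $\bV$. Averaging the loss over the noise gives
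\begin{equation}\label{Eqn:L}
L(u,v)=\E\,\ell(u,v+\varepsilon_0)\in[0,\infty].
\end{equation}
The estimates are still computed from $\bY$ using $\ell$.

\begin{thm}[cf.\ {\cite[Theorem 4.1]{MN}}]\label{Thm:Noise}
Let $\bY=\bV+\beps$ be as above. If $h(\cD)=0$, then every sequence of minimum risk estimates converges to $\Theta_L(\bV)$ almost surely. This set is non-empty and compact, and each of its points is the almost sure limit of some such sequence.
\end{thm}

In two cases the limit set can be described without reference to the noise.

\begin{cor}[cf.\ {\cite[Theorem 4.4]{MN}}]\label{Cor:Consistency}
In the setting of Theorem \ref{Thm:Noise}, let $\hat\theta_n$ be minimum risk estimates.
\begin{enumerate}
\item Suppose that $\ell(u,v)=F(v)-F(u)-(v-u)F'(u)$ is the Bregman divergence of a differentiable convex function $F:\R\to\R$, that $\E\,\varepsilon_0=0$, and that $\E\,\ell(0,Y_0)<\infty$. Then $\hat\theta_n$ converges to $\Theta_\ell(\bV)$ almost surely.
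\item Suppose that $\bV\in\cQ_{\theta_0}$ for some $\theta_0$, and that $L(u,v)\ge L(0,0)$ for all $u,v$, with equality exactly when $u=v$. Then $\hat\theta_n$ converges to $\{\theta:\bV\in\cQ_\theta\}$ almost surely.
\end{enumerate}
\end{cor}

\begin{rmk}
The results of \cite{MN} assume that $\sup_{|u|\le K}\ell(u,Y_0)$ is integrable, where $K$ bounds the observation functions. For signal plus noise they also assume the same of $\sup_{|u|\le K}\ell(u,V_0)$, and that $L$ is finite. The first of these conditions implies $\E\,\ell(0,Y_0)<\infty$, so each statement above contains the original one. Without integrability the function \eqref{Eqn:Gamma} can be identically infinite, in which case its set of minimizers is all of $\Theta$.
\end{rmk}

\section{Discussion of related work}\label{Sect:Related}

The framework and the results are due to McGoff and Nobel \cite{MN}. They obtain the limit on the right of \eqref{Eqn:MinRisk} from Kingman's subadditive ergodic theorem, and they deduce Theorem \ref{Thm:General} from the optimal tracking theorem of their companion paper \cite{MNtracking}. The noiseless case of Lemma \ref{Lemma:Limit} below is the variational formula of \cite{MNtracking}, in the present, less general, setting.

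Their proof of Theorem \ref{Thm:Noise}, the only earlier one we know, starts from Theorem \ref{Thm:General} and has three further steps. The variational principle for topological entropy shows that every process in $\cQ_\theta$ has zero entropy \cite[Lemma 3.5]{MN}. A relatively independent joining lifts a joining of $\bU$ and $\bY$ to one of $\bU$, $\bV$, and $\beps$. Finally, an extension \cite[Theorem 9.1]{MN} of Furstenberg's disjointness theorem \cite{Furstenberg}, proved by conditional entropy calculations, shows that $\beps$ is independent of $(\bU,\bV)$. In our proof the noise is removed before any joining is formed, and the union bound of Lemma \ref{Lemma:Noise} replaces all three steps. The remaining argument requires no tracking theorem, ergodic decomposition, or measurable selection of minimizers.

The individual techniques are classical, and the contribution here is the way they are combined. Proving a uniform law of large numbers by covering and Hoeffding's inequality is standard in empirical process theory; see Pollard \cite[Chapter II]{Pollard}. Van de Geer \cite{vdG} used covering numbers to prove consistency of least squares, and Lev, Peled, and Peres \cite{LPP} gave counting criteria for recovering a sequence from Gaussian noise. Constructing invariant measures as limits of empirical measures goes back to Krylov and Bogolyubov \cite{KB}. Its application to extremal orbit segments, as in Lemma \ref{Lemma:Lower}, is familiar from semi-uniform ergodic theorems; see Sturman and Stark \cite{SS} and the appendix of Morris \cite{Morris}, and J\"ager and Keller \cite{JK} for randomly driven systems. Approximating a loss from below by Lipschitz functions, and deriving consistency from a lower bound along convergent parameter sequences, belong to the epi-convergence method of Hess \cite{Hess} and Choirat, Hess, and Seri \cite{CHS}.

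\section{Convergence of the estimates (proofs)}\label{Sect:Proofs}

We use the following three textbook results.
\begin{itemize}
\item \emph{Birkhoff's theorem} \cite[Theorem 1.14]{Walters}. The averages of an integrable stationary sequence converge almost surely to a random variable with the same mean. The limit is constant if the sequence is ergodic.
\item \emph{Weak compactness} \cite[Section II.6]{Parthasarathy}. On a Polish space, a weakly convergent sequence of probability measures is tight, and a tight sequence has a weakly convergent subsequence. Weak convergence can be tested on a countable family of bounded continuous functions.
\item \emph{Hoeffding's inequality} \cite{Hoeffding}. The average of $n$ independent $[0,m]$-valued random variables differs from its mean by more than $\eta$ with probability at most $2\exp(-2n\eta^2/m^2)$.
\end{itemize}

Throughout this section $\bY=\bV+\beps$ and $L$ are as in Section \ref{Sect:Noise}, and
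\[
\text{either}\quad \beps=0\quad\text{or}\quad h(\cD)=0 .
\]
The first case, in which $\bV=\bY$ and $L=\ell$, is the setting of Theorem \ref{Thm:General}. The second is that of Theorem \ref{Thm:Noise}. We abbreviate $\Gamma=\Gamma_{L,\bV}$ and $\cJ_\theta=\cJ_\theta(\bV)$.

\subsection{Averaging out the noise}

For integers $m\ge1$ define
\begin{align*}
\ell_m(w)&=\inf_{w'\in\R^2}\bigl\{\min(\ell(w'),m)+m|w-w'|\bigr\},\\
L_m(u,v)&=\E\,\ell_m(u,v+\varepsilon_0).
\end{align*}
Both functions are $m$-Lipschitz with values in $[0,m]$, and $\ell_m\le\ell_{m+1}\le\ell$. If $\ell>a$ on the ball of radius $\rho$ about $w$, then $\ell_m(w)\ge\min(a,m,m\rho)$. Lower semicontinuity therefore gives $\ell_m\uparrow\ell$, and monotone convergence gives $L_m\uparrow L$. For $\bu\in\R^\N$ put
\[
\Delta_{n,m}(\bu)=\frac1n\sum_{k=0}^{n-1}\bigl[\ell_m(u_k,Y_k)-L_m(u_k,V_k)\bigr].
\]

\begin{lemma}\label{Lemma:Noise}
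For each $m$, almost surely $\sup_{\bu\in\cU}|\Delta_{n,m}(\bu)|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
If $\beps=0$ then $\Delta_{n,m}=0$. Otherwise $h(\cD)=0$, so for each $\eta>0$ there are non-random sets $C_n$ of size $e^{o(n)}$ such that every point of $\cU$ is within $d_n$-distance $\eta$ of a point of $C_n$. For fixed $\bu$, and conditionally on $\bV$, the variables $\ell_m(u_k,Y_k)$ are independent with means $L_m(u_k,V_k)$. By Hoeffding's inequality,
\[
\mathbb{P}\Bigl(\max_{\bu\in C_n}|\Delta_{n,m}(\bu)|>\eta\Bigr)\le 2\,|C_n|\,e^{-2n\eta^2/m^2},
\]
which is summable in $n$. Since $\Delta_{n,m}$ is $2m$-Lipschitz for $d_n$, the Borel--Cantelli lemma gives
\[
\limsup_n\,\sup_{\bu\in\cU}|\Delta_{n,m}(\bu)|\le(2m+1)\eta
\]
almost surely. Let $\eta\to0$ along a sequence.
\end{proof}

\subsection{The limiting risk}

Let $\tau$ be the left shift on $\R^\N$ and $\nu$ the law of $\bV$. Birkhoff's theorem, applied to countably many test functions, shows that almost surely
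\[
\nu_n:=\frac1n\sum_{k=0}^{n-1}\delta_{\tau^k\bV}\longrightarrow\nu\quad\text{weakly}.
\]
Fix an event $\Omega_0$ of probability one on which this holds and the conclusion of Lemma \ref{Lemma:Noise} holds for every $m$.

\begin{lemma}\label{Lemma:Lower}
Fix an outcome in $\Omega_0$. If $n_j\to\infty$ and $t_j\to\theta$ in $\Theta$, then some joining in $\cJ_\theta$ has cost at most $\liminf_j r_{n_j}(t_j)$. In particular,
\[
\Gamma(\theta)\le\liminf_j r_{n_j}(t_j).
\]
\end{lemma}

\begin{proof}
After passing to a subsequence, we may assume that $r_{n_j}(t_j)$ converges to its lower limit $a\in[0,\infty]$. Choose $x_j$ attaining the minimum that defines $r_{n_j}(t_j)$. On $\Theta\times\cX\times\R^\N$ consider the continuous map $S(s,x,\bv)=(s,T_sx,\tau\bv)$ and the measures
\[
\lambda_j=\frac1{n_j}\sum_{k=0}^{n_j-1}\delta_{S^k(t_j,x_j,\bV)} .
\]
These are tight, because $\Theta\times\cX$ is compact and their last marginals $\nu_{n_j}$ converge. Along a further subsequence they converge weakly to a probability measure $\lambda$, whose first and last marginals are $\delta_\theta$ and $\nu$. For bounded continuous $g$,
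\[
\Bigl|\int (g\circ S-g)\,d\lambda_j\Bigr|\le \frac{2\|g\|_\infty}{n_j},
\]
so $\lambda$ is $S$-invariant. Hence its $\cX$-marginal is $T_\theta$-invariant, and under $\lambda$ the pair $(\bu(\theta,x),\bv)$ is a joining in $\cJ_\theta$.

To bound the cost of this joining, use $\ell\ge\ell_m$ to write
\[
r_{n_j}(t_j)\ \ge\ \int L_m\bigl(f_s(x),v_0\bigr)\,d\lambda_j(s,x,\bv)+\Delta_{n_j,m}\bigl(\bu(t_j,x_j)\bigr).
\]
The integrand is bounded and continuous, and the last term tends to zero by the choice of $\Omega_0$. Letting $j\to\infty$ and then $m\to\infty$, we obtain $a\ge\int L(f_\theta(x),v_0)\,d\lambda$ by monotone convergence.
\end{proof}

\begin{lemma}\label{Lemma:Limit}
For each $\theta\in\Theta$, almost surely $r_n(\theta)\to\Gamma(\theta)$.
\end{lemma}

\begin{proof}
Let $\bar r=\limsup_n r_n(\theta)$. By Lemma \ref{Lemma:Lower},
\[
\Gamma(\theta)\le\liminf_n r_n(\theta)\le\bar r\quad\text{almost surely}.
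\]
This settles the case $\Gamma(\theta)=\infty$. Otherwise it suffices to show that $\E\,\bar r\le\Gamma(\theta)$.

Take any joining $[\bU,\bV]\in\cJ_\theta$ of finite cost, and take $\beps$ independent of the pair $(\bU,\bV)$. The law of $\bY=\bV+\beps$ is unchanged, and hence so is $\E\,\bar r$. Almost surely $\bU$ lies in the compact set $\{\bu(\theta,x):x\in\cX\}$, so that
\[
r_n(\theta)\le\frac1n\sum_{k=0}^{n-1}\ell(U_k,V_k+\varepsilon_k).
\]
The summands form a stationary sequence with mean $\E L(U_0,V_0)<\infty$. Birkhoff's theorem gives $\E\,\bar r\le\E L(U_0,V_0)$, and we take the infimum over joinings.
\end{proof}

\subsection{Proof of Theorems \ref{Thm:General} and \ref{Thm:Noise}}

We first show that $\Gamma$ is lower semicontinuous. Let $t_j\to\theta$. By Lemma \ref{Lemma:Limit} there is an outcome in $\Omega_0$ at which $\lim_n r_n(t_j)=\Gamma(t_j)$ for every $j$. At this outcome choose $n_j\ge j$ with $r_{n_j}(t_j)\le\Gamma(t_j)+1/j$. Lemma \ref{Lemma:Lower} then gives a joining in $\cJ_\theta$ of cost at most $\liminf_j\Gamma(t_j)$. This proves lower semicontinuity, and the choice $t_j\equiv\theta$ shows that the infima in \eqref{Eqn:Gamma} are attained. As $\Theta$ is compact, $\Theta_L(\bV)=\argmin\Gamma$ is non-empty and compact.

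Now let $\theta^*$ be any point of $\Theta_L(\bV)$. By Lemma \ref{Lemma:Limit}, almost every outcome lies in $\Omega_0$ and satisfies $r_n(\theta^*)\to\Gamma(\theta^*)$. Fix such an outcome, and let $(t_n)$ be any sequence in $\Theta$ with
\begin{equation}\label{Eqn:Good}
\limsup_n r_n(t_n)\le\Gamma(\theta^*).
\end{equation}
Every subsequence has a further subsequence $t_{n_j}$ converging to some $\theta$, and Lemma \ref{Lemma:Lower} gives
\[
\Gamma(\theta^*)\le\Gamma(\theta)\le\liminf_j r_{n_j}(t_{n_j})\le\limsup_j r_{n_j}(t_{n_j})\le\Gamma(\theta^*).
\]
It follows that $t_n$ converges to $\Theta_L(\bV)$ and that $r_n(t_n)\to\Gamma(\theta^*)$.

Exact minimizers of $r_n$ satisfy \eqref{Eqn:Good}, by comparison with $\theta^*$. So the limit on the right of \eqref{Eqn:MinRisk} exists and equals $\Gamma(\theta^*)$ almost surely. Consequently any minimum risk estimates satisfy \eqref{Eqn:Good} almost surely, and therefore converge to $\Theta_L(\bV)$. Finally, the constant estimates $\hat\theta_n\equiv\theta^*$ satisfy \eqref{Eqn:MinRisk} and converge to $\theta^*$. \qed

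\section{Consistency (proof)}\label{Sect:CorProof}

\begin{proof}[Proof of Corollary \ref{Cor:Consistency}]
By Theorem \ref{Thm:Noise}, we need only identify $\Theta_L(\bV)$.

For (1), take expectations in the identity
\[
\ell(u,v+\varepsilon_0)=\ell(u,v)+\ell(v,v+\varepsilon_0)+\varepsilon_0\bigl(F'(v)-F'(u)\bigr)
\]
to get $L(u,v)=\ell(u,v)+L(v,v)$. Hence $\Gamma_{L,\bV}=\Gamma_{\ell,\bV}+\E L(V_0,V_0)$. The added constant is at most $\E L(0,V_0)=\E\,\ell(0,Y_0)<\infty$, so $\Theta_L(\bV)=\Theta_\ell(\bV)$.

For (2), put $c=L(0,0)$, which is finite because $c<L(0,1)$. Every joining $[\bU,\bV]$ has cost at least $c$. Equality holds exactly when $U_0=V_0$ almost surely, which by stationarity means $\bU=\bV$ almost surely. Since the infimum over $\cJ_\theta(\bV)$ in \eqref{Eqn:Gamma} is attained, $\Gamma_{L,\bV}(\theta)=c$ if and only if $\bV\in\cQ_\theta$. This holds at $\theta_0$, so $\Theta_L(\bV)=\{\theta:\bV\in\cQ_\theta\}$.
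\end{proof}

\end{document}
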